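\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cC}{\mathcal{C}}

\title[Large prime gaps containing powers of primes]
{Large prime gaps containing $k$-th powers of primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $k\geq 2$. We give a short proof of the theorem of Maier and
Rassias on $k$-th powers of primes inside large gaps between consecutive
primes $p_n$, $p_{n+1}$. The proof also improves their bound: infinitely many
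gaps that contain such a power satisfy
$$p_{n+1}-p_n\geq c\,\log p_n\,\log\log p_n,$$
where $c>0$ depends only on $k$.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Theorem}

K. Ford, D. R. Heath-Brown and S. Konyagin \cite{FHK} showed that perfect
$k$-th powers occur infinitely often in prime gaps as long as those
constructed by P. Erd\H{o}s \cite{Erdos} and R. A. Rankin \cite{Rankin}, that
is, in gaps with
$$p_{n+1}-p_n\gg\frac{\log p_n\,\log_2p_n\,\log_4p_n}{(\log_3p_n)^2}\,.$$
We write $\log_j$ for the $j$-fold iterated logarithm. H. Maier and
M. Th. Rassias \cite{MR1} used the matrix method \cite{Maier} to make the base
of the power a prime.

For unrestricted gaps, K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao
\cite{FGKMT} gained a factor $\log_3p_n$. Maier and Rassias
\cite[Theorem 1.1]{MR2} then proved that infinitely many gaps containing the
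$k$-th power of a prime satisfy
\begin{equation}\label{eq:MR}
p_{n+1}-p_n\geq c\,\frac{\log p_n\,\log_2p_n\,\log_4p_n}{\log_3p_n}\,.
\end{equation}
Their proof repeats the construction of \cite{FGKMT} with restricted residue
classes. It needs smooth numbers, a random preliminary sieve, a hypergraph
covering theorem, Maynard's multidimensional sieve estimates, character sums
over shifted primes, the matrix method and an upper bound sieve.

In 2026, OpenAI \cite{OpenAI} obtained longer unrestricted gaps by means of a
new weight, the square of a truncated product of divisor sums. It finds a
translate of a given sparse set that consists of composite numbers.
A. Radomskii gave a detailed account and extension of the method in
\cite{Rad2}, and adapted it in \cite{Rad1} to the values $f(n+s)$ of one fixed
polynomial. The weight used below is theirs: its local factors, its
coefficients, its truncation and the estimate for its tail all come from these
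papers.

Their results do not apply to our problem. The polynomials $n^k+u-1$ have
root counts that vary with $u$, and $n$ has to be prime. We deal with both
points, and we shorten the analysis of the weight by working in a model in
which its terms are exactly orthogonal. None of the tools just listed for
\cite{MR2} is required, and the conclusion is stronger.

\begin{theorem}\label{thm:main}
For each integer $k\geq2$ there is $c=c(k)>0$ with the following property. For
infinitely many $n$, some prime $q$ satisfies $p_n<q^k<p_{n+1}$, and
$$p_{n+1}-p_n\geq c\,\log p_n\,\log_2p_n\,.$$
\end{theorem}

\noindent\textit{Remark.} Since $\log_4p_n/\log_3p_n\to0$, this gives
\eqref{eq:MR} with an arbitrarily large constant.

\section{Structure of the Proof}

We look for a prime $q\leq e^{O(x)}$ such that $q^k+u-1$ is composite for
$2\leq u\leq x\log x$. If $q\equiv1$ modulo every prime up to $x$, only the
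prime values $u>x$ remain, and there are about $x$ of them. We can dispose of
a few of these by requiring $q\equiv1\pmod u$. All the others are handled at
once by the weight. The steps are
$$
\left.
\begin{array}{ll}
\text{Theorem \ref{thm:good} (\S\ref{sec:good}):}
 & n^k+u-1\text{ has enough roots for most }u\\
\text{Theorem \ref{thm:weight} (\S\ref{sec:weight}):}
 & \text{a weight exists for these }u\\
\text{Theorem \ref{thm:primes} (\S\ref{sec:primes}):}
 & \text{it can be summed over primes}
\end{array}\right\}
\underset{\S\ref{sec:deduction}}{\Longrightarrow}
\text{Theorem \ref{thm:main}}.
$$

Apart from textbook facts, such as the prime number theorem and Mertens'
estimates, we quote three classical results. Two of them, the reciprocity law
for power residues and Landau's bound for character sums, are stated in
Lemma~\ref{lem:classical}. The third is Gallagher's prime number theorem
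(Lemma~\ref{lem:gallagher}), on which \cite{MR2} also depends. No result on
prime gaps or sieve weights is assumed.

Throughout, $k$ is fixed and $x$ is sufficiently large. Implied constants may
depend on $k$ unless they are said to be absolute. The letters $p$ and $q$
denote primes.

\section{Sieving the Neighbours of a Prime Power}\label{sec:deduction}

Put
\begin{equation}\label{eq:parameters}
y:=x\log x,\qquad z:=x^{4k^2},\qquad R:=e^{\sqrt x},\qquad
P:=\prod_{z<p\leq R}p\,.
\end{equation}
The letter $d$ always denotes a divisor of $P$. For an integer $u\in[2,y]$ let
$$\rho_u(d):=\#\{n\bmod d\::\:n^k+u-1\equiv0\ (\mathrm{mod}\ d)\}.$$
This function is multiplicative, and $0\leq\rho_u(p)\leq k$.

\begin{theorem}[Most integers are good]\label{thm:good}
There is $b=b(k)>0$ such that
\begin{equation}\label{eq:good}
\sum_{1<d\leq R}\frac{\rho_u(d)}{d\log d}\geq b
\end{equation}
for all but $O(x^{19/20}(\log x)^2)$ integers $u\in[2,y]$.
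\end{theorem}

\begin{definition}
An integer $u\in[2,y]$ is \textbf{good} if it satisfies \eqref{eq:good}, and
\textbf{bad} otherwise.

A function $h$ on $(\Z/M\Z)^*$ has \textbf{level} $Q$ if it is a sum of
functions each of which depends only on the residue class modulo some divisor
of $M$ not exceeding $Q$. We write $\langle h\rangle$ for the mean of $h$ over
$(\Z/M\Z)^*$.
\end{definition}

\begin{theorem}[Existence of the weight]\label{thm:weight}
There is $C=C(k)>0$ such that, for every set $U$ of at most $2x$ good
integers, there are real functions $F$ and $F_u$ $(u\in U)$ on $(\Z/P\Z)^*$,
of level $e^{Cx}$, with
\begin{gather}
F(n)=F_u(n)\quad\text{whenever }\gcd(n^k+u-1,P)=1,\label{eq:agree}\\
\langle F^2\rangle>3\sum_{u\in U}\langle F_u^2\rangle.\label{eq:dominate}
\end{gather}
\end{theorem}

\begin{theorem}[Summation over primes]\label{thm:primes}
There are an absolute constant $\ell\geq1$ and arbitrarily large $Q$ for which
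the following holds with $X=Q^\ell$. If $M$ has no prime factor greater than
$X$, and $h\geq0$ is a function of level $Q$ on $(\Z/M\Z)^*$, then
$$\tfrac12X\langle h\rangle\leq\sum_{X<q\leq2X}h(q)\log q
\leq\tfrac32X\langle h\rangle.$$
\end{theorem}

These three theorems are proved in Sections \ref{sec:good}--\ref{sec:primes}.
We first derive the main result from them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a large $Q$ from Theorem \ref{thm:primes}, and define $x$ by
$Q=e^{(2C+2)x}$. Let $U$ be the set of good primes in $(x,y]$. Let $W$ be the
product of all the other primes up to $y$. The prime number theorem and
Theorem \ref{thm:good} give
$$\#U\leq\pi(y)\leq2x,\qquad
\log W\leq\sum_{p\leq x}\log p+O\bigl(x^{19/20}(\log x)^3\bigr)\leq2x.$$
Moreover $\gcd(W,P)=1$, and all prime factors of $WP$ are at most $R<X$.

With $F$ and $F_u$ as in Theorem \ref{thm:weight}, define on $(\Z/WP\Z)^*$
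$$h_0(n):=1_{n\equiv1\,(\mathrm{mod}\,W)}\,F(n)^2,\qquad
h_1(n):=1_{n\equiv1\,(\mathrm{mod}\,W)}\sum_{u\in U}F_u(n)^2.$$
Both functions are non-negative and have level $We^{2Cx}\leq Q$. By
\eqref{eq:dominate} and the Chinese Remainder Theorem,
$\langle h_0\rangle>3\langle h_1\rangle$. Theorem \ref{thm:primes}, applied to
each of them, yields a prime $q\in(X,2X]$ with $h_0(q)>h_1(q)$. Thus
$q\equiv1\pmod W$, and $F(q)\neq F_u(q)$ for every $u\in U$.

Let $2\leq u\leq y$. If $u\in U$, then $q^k+u-1$ has a common factor with $P$,
by \eqref{eq:agree}. If $u\notin U$, then $u$ has a common factor with $W$,
since a composite $u$ has a prime factor at most $\sqrt y<x$. This factor
divides $q^k+u-1$, which is congruent to $u$ modulo $W$. In both cases
$q^k+u-1$ has a prime factor at most $R<q$, so it is composite.

The number $q^k$ is composite as well. Hence the consecutive primes with
$p_n<q^k<p_{n+1}$ satisfy $p_{n+1}-p_n>y$. Since
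$\log p_n\leq k\log 2X\ll x$, we have
$$p_{n+1}-p_n>x\log x\gg\log p_n\,\log_2p_n\,.$$
Finally, $p_{n+1}>X$, so $n\to\infty$ as $Q\to\infty$.
\end{proof}

\section{Counting the Good Integers}\label{sec:good}

Here we prove Theorem \ref{thm:good}. For $m\geq2$ let
$K_m:=\mathbb{Q}(e^{2\pi i/m})$. We write $\fb$ for a non-zero integral ideal
of $K_m$, $N\fb$ for its norm, and $(a/\fb)_m$ for the $m$-th power residue
symbol, which we take to be $0$ unless $\fb$ is coprime to $ma$. Ray class
characters are understood in the narrow sense, and vanish on ideals not
coprime to the modulus.

\begin{lemma}\label{lem:classical}
\textup{(a)} For a non-zero integer $a$, the map $\fb\mapsto(a/\fb)_m$ is a
ray class character of $K_m$ modulo $m^3a$. It is principal only if $a$ is an
$m$-th power in $K_m$.

\textup{(b)} A non-principal ray class character $\chi$ of $K_m$ modulo $\ff$
satisfies
$$\sum_{N\fb\leq t}\chi(\fb)\ll_m N\ff\cdot t^{1-1/\phi(m)}\qquad(t\geq1).$$
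\end{lemma}

\begin{proof}
Part (a) is Artin's reciprocity law for $K_m(a^{1/m})/K_m$; see
\cite[Exercise 1]{CF}. The modulus $m^3a$ is admissible because, by Hensel's
lemma, an element congruent to $1$ modulo $m^3a$ is an $m$-th power in the
completion at each prime dividing $ma$. Part (b) is a weak form of Landau's
extension of the P\'olya--Vinogradov inequality \cite{Landau}, which in degree
$\nu$ gives the bound
$(N\ff)^{1/(\nu+1)}(\log 2N\ff)^{\nu}\,t^{(\nu-1)/(\nu+1)}$.
\end{proof}

For $m=2$ the lemma is just quadratic reciprocity together with the
periodicity of Dirichlet characters.

We now show that $\rho_u(p)$ has average $1$ for most $u$. Exceptional values
of $u$ were already discarded by averaging quadratic symbols in \cite{FHK}.
We use the duality argument of Hal\'asz and Montgomery (see
\cite{Montgomery}).

\begin{lemma}\label{lem:average}
Uniformly for $w\geq z$,
$$\sum_{2\leq u\leq y}\Bigl|\sum_{z<p\leq w}\frac{\rho_u(p)-1}{p}\Bigr|
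\ll y^{3/4}\log w\,.$$
\end{lemma}

\begin{proof}
Let $p>z$. Then $p\nmid k(u-1)$, and $\rho_u(p)=\sum_\chi\chi(1-u)$, where
$\chi$ runs over the characters modulo $p$ whose order $m$ divides $k$.
Let $m>1$. If $p\not\equiv1\pmod m$, there is no character of order $m$, and
$K_m$ has no ideal of norm $p$. If $p\equiv1\pmod m$, then $K_m$ has $\phi(m)$
conjugate prime ideals $\fp$ of norm $p$, and their symbols $(\cdot/\fp)_m$
are the $\phi(m)$ characters of order $m$. Therefore
$$\rho_u(p)-1=\sum_{\substack{m\mid k\\ m>1}}\ \sum_{N\fp=p}
\Bigl(\frac{1-u}{\fp}\Bigr)_m.$$
Fix $m$ and put $\chi_u(\fb):=((1-u)/\fb)_m$. For suitable complex numbers
$\epsilon_u$ of modulus $1$, the contribution of $m$ to the sum in the lemma
is at most
$$E:=\sum_u\epsilon_u\sum_{z<p\leq w}\frac1p\sum_{N\fp=p}\chi_u(\fp)
\leq\sum_{z<N\fb\leq w}\frac1{N\fb}\Bigl|\sum_u\epsilon_u\chi_u(\fb)\Bigr|.$$
Since $\sum_{N\fb\leq w}1/N\fb\ll\log w$, the Cauchy--Schwarz inequality gives
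\begin{equation}\label{eq:CS}
E^2\ll\log w\sum_{2\leq u,v\leq y}
\Bigl|\sum_{z<N\fb\leq w}\frac{\chi_u\overline{\chi_v}(\fb)}{N\fb}\Bigr|.
\end{equation}
The product $\chi_u\overline{\chi_v}$ is a character modulo $m^3(u-1)(v-1)$,
and this modulus has norm $O(x^{3k})$. It is also the power residue symbol of
$(1-u)(1-v)^{m-1}$.

If it is non-principal, then by Lemma \ref{lem:classical}(b) and partial
summation the inner sum in \eqref{eq:CS} is
$$\ll x^{3k}z^{-1/k}=x^{-k}\leq1/y\,.$$

If it is principal, then $(u-1)/(v-1)$ is an $m$-th power in $K_m$. A prime
not dividing $m$ is unramified in $K_m$, so its exponents in $u-1$ and $v-1$
agree modulo $m$. For a given $u$ this leaves $O(1)$ choices for the
$m$-th-power-free part of $v-1$, and hence $O(y^{1/2})$ choices for $v$. For
these pairs the inner sum is trivially $O(\log w)$.

Altogether $E^2\ll(y+y^{3/2}\log w)\log w$, as required.
\end{proof}

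\begin{proof}[Proof of Theorem \ref{thm:good}]
Let $J$ be the largest integer with $2^J\leq x^{1/5}$. For $1\leq j\leq J$ put
$w_j:=z^{2^j}$, and note that $w_j^{4k}\leq R$. By Lemma \ref{lem:average},
\begin{equation}\label{eq:scales}
\sum_{z<p\leq w_j}\frac{\rho_u(p)-1}{p}\geq-1\qquad(1\leq j\leq J)
\end{equation}
for all $u\in[2,y]$ outside a set of size
$\ll y^{3/4}2^J\log z\ll x^{19/20}(\log x)^2$. We show that
\eqref{eq:scales} implies \eqref{eq:good}.

Let $P_j$ be the product of the primes in $(z,w_j]$. By \eqref{eq:scales} and
Mertens' estimates, there is $c_0=c_0(k)>0$ such that
$$V_j:=\sum_{d\mid P_j}\frac{\rho_u(d)}d
=\prod_{p\mid P_j}\Bigl(1+\frac{\rho_u(p)}p\Bigr)\geq c_02^j.$$
Also
$$\sum_{d\mid P_j}\frac{\rho_u(d)}d\log d
\leq V_j\sum_{p\leq w_j}\frac{k\log p}p\leq2kV_j\log w_j,$$
so the divisors $d>w_j^{4k}$ contribute at most half of $V_j$. For any $d>1$,
summing a geometric series gives
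$$\sum_{j\,:\,w_j^{4k}\geq d}\frac1{\log w_j}\leq\frac{8k}{\log d}\,.$$
Consequently
$$8k\sum_{1<d\leq R}\frac{\rho_u(d)}{d\log d}
\geq\sum_{j=1}^J\frac1{\log w_j}\sum_{1<d\leq w_j^{4k}}\frac{\rho_u(d)}d
\geq\sum_{j=1}^J\frac{V_j/2-1}{2^j\log z}
\geq\frac{c_0J/2-1}{\log z}\,.$$
The last expression is $\gg1$, because $J\asymp\log x\asymp\log z$.
\end{proof}

\section{Constructing the Sieve Weight}\label{sec:weight}

Here we prove Theorem \ref{thm:weight}. The weight will depend on $n$ only
through the vector
$$\be(n):=\bigl(\gcd(n^k+u-1,P)\bigr)_{u\in U}.$$
We begin by replacing this vector with one whose entries are independent.

Let $p\mid P$. Since $p>y$, the polynomials $n^k+u-1$ $(u\in U)$ have pairwise
disjoint sets of roots modulo $p$, and $0$ is never a root. The number of
reduced classes at which none of them vanishes is therefore
$$\nu_p:=p-1-\sum_{u\in U}\rho_u(p)\in[p/2,\,p].$$
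Define multiplicative functions $g_u$ on the divisors of $P$ by
$g_u(p):=\rho_u(p)/\nu_p$, so that
\begin{equation}\label{eq:g}
\rho_u(p)/p\leq g_u(p)\leq2k/p\,.
\end{equation}
For a vector $\bd=(d_u)_{u\in U}$ of divisors of $P$, write
$|\bd|:=\prod_ud_u$ and $g(\bd):=\prod_ug_u(d_u)$.

\begin{definition}
Let $\be=(e_u)_{u\in U}$ be a random vector of divisors of $P$ for which the
events $p\mid e_u$ $(p\mid P,\ u\in U)$ are independent, with probabilities
$g_u(p)/(1+g_u(p))$. Let $\cC$ be the event that the $e_u$ are pairwise
coprime.
\end{definition}

\begin{lemma}\label{lem:model}
If $n$ is uniformly distributed in $(\Z/P\Z)^*$, then $\be(n)$ has the
distribution of $\be$ conditioned on $\cC$.
\end{lemma}

\begin{proof}
The entries of $\be(n)$ are pairwise coprime. By the Chinese Remainder
Theorem, each vector $\bd$ with pairwise coprime entries arises from exactly
$g(\bd)\prod_{p\mid P}\nu_p$ reduced classes $n$. The probability that
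$\be=\bd$ is also a constant multiple of $g(\bd)$.
\end{proof}

Now put
$$\psi_{u,p}:=\begin{cases}-1&\text{if }p\mid e_u,\\
g_u(p)&\text{if }p\nmid e_u,\end{cases}\qquad
\psi_{u,d}:=\prod_{p\mid d}\psi_{u,p},\qquad
\psi_\bd:=\prod_{u\in U}\psi_{u,d_u}.$$
The variables $\psi_{u,p}$ are independent, with mean $0$ and variance
$g_u(p)$. Hence
\begin{equation}\label{eq:orthogonal}
\E\Bigl(\sum_\bd a_\bd\psi_\bd\Bigr)^2=\sum_\bd a_\bd^2\,g(\bd)
\end{equation}
for all real numbers $a_\bd$. Here and below, the entries of $\bd$ need not be
coprime.

\begin{definition}[following \cite{OpenAI}, \cite{Rad1}]
For $u\in U$ let
$$B_u:=\sum_{1<d\leq R}\frac{g_u(d)}{\log d},\qquad
\lambda_u(d):=\begin{cases}1&\text{if }d=1,\\
-1/(B_u\log d)&\text{if }1<d\leq R,\\ 0&\text{if }d>R.\end{cases}$$
Put $\lambda(\bd):=\prod_u\lambda_u(d_u)$ and
\begin{align*}
f_u&:=\sum_d\lambda_u(d)\psi_{u,d},
&A_u&:=\E f_u^2=\sum_d\lambda_u(d)^2g_u(d)\geq1,\\
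f&:=\prod_{u\in U}f_u=\sum_\bd\lambda(\bd)\psi_\bd,
&A&:=\E f^2=\prod_{u\in U}A_u.
\end{align*}
\end{definition}

Since $u$ is good, \eqref{eq:g} gives $B_u\geq b$. The coefficients are chosen
so that
\begin{equation}\label{eq:lambda}
\sum_d\lambda_u(d)g_u(d)=0,\qquad
\sum_d\lambda_u(d)^2g_u(d)\log d=\frac1{B_u}\leq\frac1b\,.
\end{equation}
By the first identity, $f$ vanishes as soon as some $e_u$ equals $1$. So $f^2$
would be an ideal weight if its level were not too large. The next two lemmas
show that little of its mass is lost by conditioning on $\cC$ and by
truncating.

\begin{lemma}\label{lem:collision}
We have $\E(f^21_\cC)=(1-o(1))A$.
\end{lemma}

\begin{proof}
On the event $p\mid e_u$ we have
$$f_u=\sum_{d\mid P/p}\bigl(\lambda_u(d)-\lambda_u(pd)\bigr)\psi_{u,d}.$$
The sum on the right is independent of that event. Its second moment is at
most $4A_u$, because $|\lambda_u(pd)|\leq|\lambda_u(d)|$ (for $d=1$ this uses
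$b\log z\geq1$). By \eqref{eq:g}, therefore,
$\E(f_u^21_{p\mid e_u})\leq8kA_u/p$.

If $\cC$ fails, some prime divides two of the $e_u$. Since the $e_u$ are
independent,
$$\E\bigl(f^2(1-1_\cC)\bigr)\leq A\,(\#U)^2\sum_{p>z}\Bigl(\frac{8k}p\Bigr)^2
\ll\frac{Ax^2}z\,,$$
and this is $o(A)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $D:=e^{(4/b+1)x}$. Then
$$T:=\sum_{|\bd|>D}\lambda(\bd)^2g(\bd)\leq Ae^{-\sqrt x}.$$
\end{lemma}

\begin{proof}
We use Rankin's trick with $\eta:=1/\log R=x^{-1/2}$. For $d\leq R$ we have
$d^\eta\leq1+2\eta\log d$, so \eqref{eq:lambda} gives
$$\sum_d\lambda_u(d)^2g_u(d)d^\eta\leq A_u+2\eta/b\leq A_ue^{2\eta/b}.$$
Multiplying over the at most $2x$ elements of $U$, we get
$T\leq D^{-\eta}Ae^{4\eta x/b}=Ae^{-\sqrt x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Consider the function of $\be$ given by
$$G:=\sum_{|\bd|\leq DR}\lambda(\bd)\psi_\bd.$$
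By \eqref{eq:orthogonal}, $\E(f-G)^2\leq T$. Since
$G^2\geq\frac12f^2-(f-G)^2$, Lemmas \ref{lem:collision} and \ref{lem:tail}
give
\begin{equation}\label{eq:lower}
\E(G^21_\cC)\geq\bigl(\tfrac12-o(1)\bigr)A.
\end{equation}

Let $G_u$ be the function obtained from $G$ by setting $e_u=1$. This replaces
each $\psi_{u,d}$ by $g_u(d)$, so
$$G_u=\sum_{\substack{|\bd|\leq DR\\ d_u=1}}\lambda(\bd)\psi_\bd
\sum_{d\leq DR/|\bd|}\lambda_u(d)g_u(d).$$
The inner sum begins with the term $1$, and its other terms are non-positive.
By \eqref{eq:lambda} it lies in $[0,1]$, and it vanishes when $|\bd|\leq D$,
because it is then complete. Thus $\E G_u^2\leq T$ by \eqref{eq:orthogonal},
and
\begin{equation}\label{eq:upper}
\sum_{u\in U}\E(G_u^21_\cC)\leq2xT=o(A).
\end{equation}

Put $F(n):=G(\be(n))$ and $F_u(n):=G_u(\be(n))$. Then \eqref{eq:agree} holds
by construction, and \eqref{eq:dominate} follows from \eqref{eq:lower},
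\eqref{eq:upper} and Lemma \ref{lem:model}. The value of $\psi_\bd$ at
$\be(n)$ depends only on $n$ modulo the least common multiple of the $d_u$,
which divides $P$ and is at most $|\bd|$. Hence $F$ and the $F_u$ have level
$DR\leq e^{Cx}$, where $C:=4/b+2$.
\end{proof}

\section{Using Gallagher's Prime Number Theorem}\label{sec:primes}

Only Theorem \ref{thm:primes} is left. Write
$$\Delta(X,Q):=\sum_{r\leq Q}\ \sideset{}{^*}\sum_{\chi\bmod r}
\Bigl|\sum_{X<q\leq2X}\chi(q)\log q-1_{r=1}X\Bigr|,$$
where the asterisk restricts the sum to primitive characters.

\begin{lemma}\label{lem:gallagher}
There are absolute constants $c_1,c_2>0$ with the following properties. For
large $Q$, the $L$-functions of the primitive characters of conductor at most
$Q$ have between them at most one real zero $\beta\geq1-c_1/\log Q$, and
$\beta<1$ if it exists. If $\exp(\sqrt{\log2X})\leq Q\leq X^{c_2}$, then
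$$\Delta(X,Q)\ll X\exp\Bigl(-c_2\frac{\log X}{\log Q}\Bigr)+X^\beta.$$
The implied constant is absolute, and the last term is omitted if $\beta$ does
not exist.
\end{lemma}

\begin{proof}
See Gallagher \cite[Theorem 7]{Gallagher}, or the formulation in
\cite[Lemmas 4.1 and 4.3]{MV}. We have moved the secondary term due to
$\beta$, which is $O(X^\beta)$, to the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
As in \cite{Maier}, we avoid the effect of an exceptional zero by choosing the
scale. Start with any large $Q$. If $\beta$ exists, increase $Q$ until
$\beta=1-c_1/\log Q$. Then $\beta$ is still the zero described in
Lemma~\ref{lem:gallagher}, and $X=Q^\ell$ satisfies $X^\beta=Xe^{-c_1\ell}$.
In either case, for $\ell\geq1/c_2$ and $Q$ large in terms of $\ell$,
$$\Delta(X,Q)\ll X\bigl(e^{-c_2\ell}+e^{-c_1\ell}\bigr).$$
A sufficiently large absolute constant $\ell$ therefore gives arbitrarily
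large $Q$ with $\Delta(X,Q)\leq X/2$.

Now expand $h$ in the characters modulo $M$:
$$h=\sum_\chi\langle h\overline\chi\rangle\,\chi\,.$$
Since $h$ has level $Q$, only characters of conductor at most $Q$ occur. Since
$h\geq0$, every coefficient satisfies
$|\langle h\overline\chi\rangle|\leq\langle h\rangle$. Distinct characters
modulo $M$ are induced by distinct primitive characters, and they agree with
these at all primes $q>X$. Hence
$$\Bigl|\sum_{X<q\leq2X}h(q)\log q-X\langle h\rangle\Bigr|
\leq\langle h\rangle\,\Delta(X,Q)\leq\tfrac12X\langle h\rangle.$$
This proves Theorem \ref{thm:primes}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
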